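\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\def\l{\lambda}
\def\R{\mathbb{R}}
\def\cR{\mathcal{R}}

\begin{document}

\title[Ancient solutions and the boundary at infinity]{On positive ancient solutions of the heat equation and the boundary at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit minimal positive ancient solutions of the heat equation are found on every manifold with nonnegative Ricci curvature and Euclidean volume growth. Almost every ray carries one for each $\l>0$, built from its Busemann function, and they yield a Poisson formula and a Fatou theorem. Under nonnegative sectional curvature the Martin boundary of $\Delta-\l^2$ is shown to map onto the ideal boundary, one to one over almost every point if the volume growth is Euclidean. All positive ancient solutions are classified when the Ricci curvature is nonnegative and the end expands at a power rate faster than a paraboloid. A convex surface whose Martin boundary changes with $\l$ is also constructed.
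\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact manifold of dimension $n\ge2$ with nonnegative Ricci curvature. Positive harmonic functions on $M$ are constant. In contrast, there are many positive ancient solutions of the heat equation, that is, positive solutions on $M\times(-\infty,0)$. On $\R^n$, Widder \cite{W} showed that they are the superpositions of the exponentials $e^{\xi\cdot x+|\xi|^2t}$, $\xi\in\R^n$. On $M$, Lin and Zhang \cite{LZ} proved that each nonnegative ancient solution has the form
\be\label{lap}
u(x,t)=\int_{[0,\infty)}e^{\l^2t}h_\l(x)\,dm(\l),
\ee
where $h_\l$ is a positive solution of
\be\label{ell}
\Delta h=\l^2h
\ee
normalized at a base point $p$; see also \cite{KT}, \cite{Pi}. By uniqueness of Laplace transforms, the measures $h_\l(x)\,dm(\l)$ are determined by $u$. A positive solution is called minimal if its only nonnegative minorants among solutions are its multiples. Thus the nonconstant minimal ancient solutions are the functions $e^{\l^2t}h$ with $\l>0$ and $h$ a minimal solution of \eqref{ell}. These $h$ are points of an abstract Martin boundary, and \cite{LZ} asks for conditions on $M$ under which they can be made explicit. This leads to the question:

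{\it What replaces Widder's exponentials on a manifold, and which boundary at infinity parametrizes them?}

For pinched negative curvature the Martin boundary was identified by Anderson and Schoen \cite{AS} and Ancona \cite{A1}. On the side of nonnegative curvature, the results known to us depend on separation of variables. They include the Euclidean case \cite{CL} and the work of Murata and Tsuchida on skew products \cite{Mu1}, \cite{Mu2}, \cite{MT}. Related computations for horn shaped domains and for a special surface are in \cite{IP} and \cite{CH}. Our first theorem assumes only Euclidean volume growth. In particular the tangent cones at infinity may be singular and nonunique.

We need some notation. Write $r=d(p,\cdot)$, let $H$ be the heat kernel and $P_t$ the heat semigroup, and let $\theta=\lim_{R\to\infty}|B(p,R)|/(\omega_nR^n)$. The Busemann function of a ray $\gamma$ is $\beta(x)=\lim_{t\to\infty}(t-d(x,\gamma(t)))$. Put
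\be\label{defE}
E_\l(x,\beta)=\lim_{t\to\infty}e^{-\l^2t}\int_MH(x,y,t)\,e^{\l\beta(y)}\,dy\in(0,\infty].
\ee
The limit is increasing. On $\R^n$ it equals $e^{\l v\cdot x}$ for the ray $tv$. Let $\cR$ be the compact set of unit vectors $v\in T_pM$ for which $\gamma_v(t)=\exp_p(tv)$ is a ray, and let $\beta_v$ be the Busemann function of $\gamma_v$. If $J(v,t)\,dt\,dv$ is the volume element in polar coordinates, then
\[
d\sigma(v)=|S^{n-1}|^{-1}\lim_{t\to\infty}t^{1-n}J(v,t)\,dv
\]
is a measure on $\cR$ of total mass $\theta$. Its image on $\partial M=\{\beta_v:v\in\cR\}\subset C(M)$ is also denoted by $\sigma$. Finally, $\phi_\l(s)$ is the average of $e^{\l s\xi_1}$ over $\xi\in S^{n-1}$. This is the radial solution of \eqref{ell} on $\R^n$.

\begin{theorem}\label{thA}
Suppose $Ric\ge0$ and $\theta>0$. For all $\beta$ in a subset of $\partial M$ of full measure and all $\l>0$, the function $e^{\l^2t}E_\l(x,\beta)$ is a finite, minimal, positive ancient solution. Different pairs $(\l,\beta)$ give nonproportional solutions. Moreover the following hold.

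(a). For each $\l>0$ and almost every $v\in\cR$, locally uniformly in $x$,
\[
\lim_{t\to\infty}(4\pi t)^{n/2}e^{\l^2t}H(x,\gamma_v(2\l t),t)=E_\l(x,\beta_v).
\]

(b). Every nonnegative solution $h$ of \eqref{ell} has finite boundary values
\[
f(\beta_v)=\lim_{t\to\infty}h(\gamma_v(t))/\phi_\l(t)
\]
for almost every $v$, and
\[
h=\int_{\partial M}E_\l(\cdot,\beta)f(\beta)\,d\sigma(\beta)+h_s,
\]
where $h_s$ is a nonnegative solution with boundary values zero. The map $h\mapsto f$ is a bijection from the nonnegative solutions bounded by a multiple of $\phi_\l(r)$ onto the nonnegative functions in $L^\infty(\sigma)$. For these solutions $h_s=0$.

(c). A nonnegative ancient solution satisfies $u\le C|t|^{-n/2}e^{r^2/4|t|}$ for some $C$ if and only if
\[
u(x,t)=\int_0^\infty\int_{\partial M}e^{\l^2t}E_\l(x,\beta)f(\l,\beta)\,d\sigma(\beta)\,\l^{n-1}d\l
\]
with a bounded function $f\ge0$, which is unique almost everywhere.
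\end{theorem}

The volume condition is necessary: if $\theta=0$, no positive solution of \eqref{ell} is bounded by a multiple of $\phi_\l(r)$; see \eqref{agmon} below. Part (a) is a counterpart of Li's theorem \cite{Li} on $H(x,y,t)$ for fixed $x,y$. Here the point $y$ escapes with positive speed, a regime in which the bounds of \cite{LTW} lose an exponential factor.

Theorem \ref{thA} does not describe the singular part $h_s$. The next two theorems concern all minimal solutions. When the sectional curvature is nonnegative, $d(\gamma_v(t),\gamma_{v'}(t))/t$ decreases to a pseudometric $d_\infty(v,v')$ on $\cR$. The quotient metric space is the ideal boundary $M(\infty)$; see \cite{Ks}. A divergent sequence $y_i$ tends to $[v]\in M(\infty)$ if $d(y_i,\gamma_v(r(y_i)))=o(r(y_i))$.

\begin{theorem}\label{thB}
Suppose $M$ has nonnegative sectional curvature.

(a). For each $\l>0$ the identity of $M$ extends to a continuous map from the Martin compactification of $\Delta-\l^2$ onto $M\cup M(\infty)$. There is at least one minimal solution over every point of $M(\infty)$.

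(b). Let $\theta>0$. There is a subset of $M(\infty)$, of full $(n-1)$-dimensional Hausdorff measure and independent of $\l$, each of whose points $[v]$ has exactly one preimage. That preimage is $E_\l(\cdot,\beta_v)/E_\l(p,\beta_v)$.
\end{theorem}

So every nonconstant minimal ancient solution has a velocity $(\l,[v])$ in the asymptotic cone, and all velocities occur. When $\theta>0$, almost every velocity determines the solution. The null sets in Theorems \ref{thA} and \ref{thB} cannot be removed (Remark \ref{rem}). They do disappear from the classification under a convexity condition at infinity, which gives an analogue of the Anderson--Schoen theorem. Let $G_\l$ be the minimal Green's function of $\Delta-\l^2$.

\begin{theorem}\label{thC}
Suppose $Ric\ge0$. Let $\Omega\ni p$ be a compact domain with smooth connected boundary $\Sigma$, whose outward normal exponential map is a diffeomorphism of $\Sigma\times(0,\infty)$ onto $M\setminus\Omega$. Let $\rho=d(\cdot,\Omega)$ and let $\Pi$ be the projection to $\Sigma$. Assume that, for some $\alpha>1/2$ and all large $\rho$, the level sets of $\rho$ have principal curvatures at least $\alpha/\rho$. Then for all $\l>0$ and $\xi\in\Sigma$ the limit
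\[
K_\l(x,\xi)=\lim_{\rho(y)\to\infty,\ \Pi(y)\to\xi}\frac{G_\l(x,y)}{G_\l(p,y)}
\]
exists and is minimal. The map $\xi\mapsto K_\l(\cdot,\xi)$ is a homeomorphism of $\Sigma$ onto the Martin boundary. Every nonnegative ancient solution is
\[
u(x,t)=c+\int_{(0,\infty)\times\Sigma}e^{\l^2t}K_\l(x,\xi)\,d\mu(\l,\xi)
\]
for a unique constant $c\ge0$ and a unique nonnegative Borel measure $\mu$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose $Ric\ge0$, and that every sequence of blow-downs of $M$ has a subsequence converging, in $C^2$ away from the vertex, to a cone over a closed connected Riemannian manifold. Then Theorem \ref{thC} applies, with $\Sigma$ diffeomorphic to a cross section. This covers every Ricci flat manifold with $\theta>0$ that has one tangent cone at infinity with smooth cross section.
\end{corollary}

In Theorem \ref{thC} the Martin boundary does not depend on $\l$. Our last theorem shows that curvature alone does not guarantee this. Set
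\[
a(R)=\max\{d(x,y)-R\ :\ r(x)=R,\ r(y)=2R\}.
\]

\begin{theorem}\label{thD}
(a). If $Ric\ge0$ and $\sum_{k\ge1}e^{-\l a(2^k)}=\infty$, then the positive solution of \eqref{ell} is unique up to a constant factor.

(b). There is a smooth complete convex surface in $\R^3$ with $a(R)=O(\log\log R)$ on which the positive solution of \eqref{ell} is unique up to a factor for small $\l$, but not for $\l\ge40$.
\end{theorem}

On a paraboloid, with metric $dr^2+r\,g_{S^{n-1}}$ for large $r$, the function $a$ is bounded and the principal curvatures are $1/(2r)$. Hence the constant $1/2$ in Theorem \ref{thC} is sharp. By part (b), the test in part (a) is sharp up to a constant in the exponent. It resembles the Kolmogorov--Petrovsky test for Brownian motion.

Theorem \ref{thA} is proved in Section 2, by showing that two sharp comparison inequalities for the heat kernel become equalities at infinity. Theorems \ref{thB} and \ref{thC} are proved in Section 3. There we show that conditioned Brownian motion follows geodesics, in the spirit of the ray approximation used for Poisson boundaries \cite{Ka}. Theorem \ref{thD} is proved in Section 4.

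\section{Ancient solutions attached to rays}

We begin with some standard tools, which are used throughout. Fix $\l>0$. From now on ``solution'' refers to \eqref{ell}. We write $\phi=\phi_\l$ and $\Gamma_t(s)=(4\pi t)^{-n/2}e^{-s^2/4t}$. The function $\phi(s)$ is increasing and asymptotic to $cs^{-(n-1)/2}e^{\l s}$.

Differential inequalities are understood weakly. By Laplacian comparison, $\phi(d(z,\cdot))$ is a supersolution for every $z$. Also $\Delta\beta\ge0$ and $|\nabla\beta|=1$ almost everywhere, so $e^{\l\beta}$ is a subsolution. Radial integration of the same comparison gives the following mean value inequality (compare \cite{CN}): if $\psi\ge0$ is Lipschitz and $\Delta\psi\le a$ on $B(z,s)$, with $a\ge0$, then
\be\label{mv}
\int_{B(z,s)}\psi\le\omega_ns^n\,(\psi(z)+as^2).
\ee
The inequalities of Cheeger--Yau \cite{ChY} and Li--Yau \cite{LY} read, for $T>T'>0$,
\be\label{cy}
H(x,y,T)\ge\Gamma_T(d(x,y)),
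\ee
\be\label{ly}
H(x,y,T)\ge H(x,y',T')\,(T'/T)^{n/2}e^{-d(y,y')^2/4(T-T')}.
\ee
The Gaussian bounds of \cite{LY} allow us to integrate by parts against $H$ whenever a function and its gradient grow at most exponentially. For such $\psi$, the function $e^{-\l^2t}P_t\psi$ is increasing, decreasing or constant in $t$ according as $\psi$ is a subsolution, a supersolution or a solution.

If $h$ is a positive solution on $B(x,R)$, then
\be\label{grad}
|\nabla\log h|(x)\le\l+C_n/R.
\ee
This is the argument of Cheng and Yau \cite{CY}. Let $w=\log h$ and $Z=|\nabla w|^2-\l^2=-\Delta w$. Bochner's formula gives $\Delta Z\ge\frac2nZ^2-2\langle\nabla w,\nabla Z\rangle$. With the usual cutoff $\eta$, at a positive maximum of $\eta Z$ we get
\[
\eta Z\le CR^{-2}+CR^{-1}\sqrt\eta\,|\nabla w|\le CR^{-2}+CR^{-1}(\l+\sqrt{\eta Z}),
\]
and \eqref{grad} follows. In particular a positive solution on $M$ satisfies
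\be\label{har}
h(x)\ge e^{-\l d(x,y)}h(y).
\ee

For a positive solution $h$, the $h$-process $X_t$ is the diffusion with transition density $e^{-\l^2t}H(x,y,t)h(y)/h(x)$. We use three facts from Martin's theory; see \cite{A2}, \cite{Do}, \cite{Ps}.

(M1) Every nonnegative solution is $h=\int K\,d\mu_h(K)$ for a unique measure $\mu_h$ on the minimal solutions $K$ with $K(p)=1$. These $K$ lie in the Martin boundary, that is, they are limits of $G_\l(\cdot,y)/G_\l(p,y)$. Moreover $h\le h'$ if and only if $\mu_h\le\mu_{h'}$.

(M2) The law of the $h$-process from $p$ is the mixture of the laws of the $K$-processes with respect to $\mu_h/h(p)$. For minimal $K$, the $K$-process converges almost surely to $K$ in the Martin compactification, and $K'/K\to0$ along it for every other minimal $K'$.

(M3) (Fatou--Na\"im--Doob.) Let $U$ be a positive solution, $\psi$ a positive supersolution, and $h$ the largest solution below $\psi$. For $\mu_U$-almost every $K$, the ratio $\psi/U$ tends to $(d\mu_h/d\mu_U)(K)$ along the $K$-process, almost surely.

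In the next three lemmas $\gamma$ is a ray with arbitrary initial point, $\beta$ is its Busemann function, and $E=E_\l(\cdot,\beta)$. The proof of minimality is modelled on the Julia--Carath\'eodory theorem.

\begin{lemma}\label{lemin}
If $e^{\l\beta}$ lies below a positive supersolution, then $E$ is finite. If $E$ is finite at one point, then it is a minimal solution, and $E_{\l'}(\cdot,\beta)$ is finite for all $\l'\ge\l$.
\end{lemma}

\begin{proof}
A positive supersolution $\psi$ satisfies $e^{-\l^2t}P_t\psi\le\psi$, which gives the first claim. By monotone convergence $E=e^{-\l^2s}P_sE$ for all $s>0$. So if $E$ is finite at a point, it is a solution, by the parabolic Harnack inequality.

Let $h$ be a positive solution. By \eqref{har}, $e^{-\l t}h(\gamma(t))$ decreases to a limit $c(h)\ge0$. Letting $t\to\infty$ in $h(x)\ge e^{-\l d(x,\gamma(t))}h(\gamma(t))$ gives $h\ge c(h)e^{\l\beta}$. Applying $e^{-\l^2t}P_t$, we find
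\be\label{atom}
h\ge c(h)E.
\ee
The functional $c$ is additive, and $c(E)\ge1$ because $E\ge e^{\l\beta}$. If $E=h_1+h_2$, then $h_i\ge c(h_i)E$ and $c(h_1)+c(h_2)\ge1$. Hence $h_i=c(h_i)E$, and $E$ is minimal.

Finally, for $q\ge1$ the bound $|\nabla\log E|\le\l$ gives $\Delta E^q\le q^2\l^2E^q$. Since $E^q\ge e^{q\l\beta}$, the first claim applies with $\l'=q\l$.
\end{proof}

For $T>0$ define
\[
I_T=\frac{d(\gamma(0),\cdot)^2}{4T}-\l\beta+\l^2T.
\]
Since $\beta\le d(\gamma(0),\cdot)$, we have
\be\label{IT}
I_T\ge0,\qquad I_T(\gamma(2\l T))=0,\qquad\Delta I_T\le\frac n{2T}.
\ee
Call $\gamma$ {\it admissible} if $E$ is finite and $\liminf_{t\to\infty}t^{-n/2}|B(\gamma(t),\sqrt t)|>0$. The second condition is automatic when $\theta>0$. The next lemma transfers information from the $E$-process to points near the ray.

\begin{lemma}\label{lesam}
Let $\gamma$ be admissible and let $X$ be the $E$-process from $\gamma(0)$. Let $\chi$ be a Borel function with $\chi(X_T)\to0$ in probability. Let $\psi_t\ge0$ be Lipschitz functions on $B(\gamma(t),\sqrt t)$ with $\psi_t(\gamma(t))\to0$ and $\Delta\psi_t\le C/t$. Then there are points $y_t\in B(\gamma(t),\sqrt t)$ with $\chi(y_t)\to0$ and $\psi_t(y_t)\to0$.
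\end{lemma}

\begin{proof}
Let $T=t/2\l$ and $B=B(\gamma(t),\delta\sqrt t)$, with $\delta$ small and $t$ large. By volume comparison $|B|\ge c(\delta\sqrt t)^n$, with $c$ independent of $\delta$. By \eqref{mv} and \eqref{IT}, the averages of $\psi_t$ and $I_T$ over $B$ are at most $C\delta^2$. So $\psi_t\le C'\delta^2$ and $I_T\le1$ on a subset $B'$ of at least half the volume of $B$.

By \eqref{cy} and $E\ge e^{\l\beta}$, the density of $X_T$ is at least $(4\pi T)^{-n/2}e^{-I_T}/E(\gamma(0))$. Thus $X_T\in B'$ with probability at least $c(\delta)>0$. For large $t$ the set $B'$ therefore contains a point where $|\chi|\le\delta$. Now let $\delta\to0$ slowly.
\end{proof}

\begin{lemma}\label{leinj}
If two admissible rays give proportional solutions, their Busemann functions differ by a constant.
\end{lemma}

\begin{proof}
After adding a constant to the second Busemann function $\beta'$, we may assume that \eqref{defE} gives the same $E$ for $\beta$ and $\beta'$. The variables $(e^{\l\beta}/E)(X_T)$ and $(e^{\l\beta'}/E)(X_T)$ are at most $1$, and their means tend to $1$ by \eqref{defE}. So $\chi=\beta-\beta'$ tends to zero in probability along $X$.

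Fix $x$ and apply Lemma \ref{lesam} with $\psi_t=\psi=d(x,\cdot)+\beta(x)-\beta$. Then
\[
\beta'(x)\ge\beta'(y_t)-d(x,y_t)=\beta(x)-\psi(y_t)-\chi(y_t)\to\beta(x).
\]
The reverse inequality follows by symmetry.
\end{proof}

\noindent{\it Proof of Theorem \ref{thA}.} Write $E_v=E_\l(\cdot,\beta_v)$, and set
\[
U=\lim_{T\to\infty}e^{-\l^2T}P_T\big(\phi(r)\big),\qquad V=\int_\cR e^{\l\beta_v}\,d\sigma(v).
\]
The first limit is decreasing, and $U$ is the largest nonnegative solution below $\phi(r)$. Let
\[
k_T(s)=e^{-\l^2T}\Gamma_T(s)\phi(s).
\]
Then $k_T(s)|S^{n-1}|s^{n-1}ds$ is a probability measure on $(0,\infty)$, which concentrates on $|s-2\l T|\le T^{2/3}$ as $T\to\infty$. Since $t^{1-n}J(v,t)$ is nonincreasing, every function $\psi\ge0$ satisfies
\be\label{polar}
\int_M\psi\ge\int_\cR\int_0^\infty\psi(\gamma_v(s))\,|S^{n-1}|s^{n-1}\,ds\,d\sigma(v).
\ee
The proof has four steps.
\medskip

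{\it Step 1. Almost every $E_v$ is finite.} By \eqref{ly},
\[
E_{v,T}(x)=(4\pi T)^{n/2}e^{\l^2T}H(x,\gamma_v(2\l T),T)
\]
is nondecreasing in $T$. Call its limit $\hat E_v(x)$. With $y=\gamma_v(2\l(T+s))$, the semigroup property and \eqref{cy} give
\[
H(x,y,T+s)\ge\int_M H(x,z,s)\Gamma_T(d(z,y))\,dz.
\]
Here $d(z,y)=2\l(T+s)-\beta_v(z)+o(1)$ as $T\to\infty$. Fatou's lemma yields $\hat E_v\ge e^{-\l^2s}P_se^{\l\beta_v}$ for every $s$. Hence $\hat E_v\ge E_v$.

Next fix $T'$ and write $s=2\l T+b$. Inequality \eqref{ly}, with $y'=\gamma_v(2\l T')$, becomes
\[
H(x,\gamma_v(s),T)\ge\Gamma_T(s)\,E_{v,T'}(x)\exp\Big(-\frac{b^2T'}{4T(T-T')}\Big).
\]
The last factor tends to $1$ uniformly for $|b|\le T^{2/3}$. Inserting this in the definition of $U$ and using \eqref{polar}, we get $U\ge\int E_{v,T'}\,d\sigma$. Altogether,
\be\label{chain}
V\le\int E_v\,d\sigma\le\int\hat E_v\,d\sigma\le U\le\phi(r).
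\ee
So $E_v$ is finite for almost every $v$. Apply this with $\l=1/j$, $j=1,2,\dots$. Lemmas \ref{lemin} and \ref{leinj} then give the opening assertions of the theorem.
\medskip

{\it Step 2. We show that $U=\int E_v\,d\sigma$.} The main point is that $V/\phi(r)$ is close to $1$ on average. By definition of $k_T$,
\be\label{avg}
\int_M\frac V{\phi(r)}\,k_T(r)=\int_\cR\Big(\int_M(4\pi T)^{-n/2}e^{-I_T}\Big)d\sigma(v),
\ee
where $I_T$ belongs to $\gamma_v$. Put $z=\gamma_v(2\l T)$ and $d_z=d(z,\cdot)$. From \eqref{cy} and \eqref{IT},
\[
\int_M\Gamma_T(d_z)I_T\le P_TI_T(z)\le n/2.
\]
Using $e^{-I}\ge e^{-g}(1+g-I)$ with $g=d_z^2/4T$, we deduce
\be\label{jensen}
\int_M(4\pi T)^{-n/2}e^{-I_T}\ge\int_M\Gamma_T(d_z)\Big(1+\frac{d_z^2}{4T}\Big)-\frac n2.
\ee
On $\R^n$ the right side equals $1$.

Given $\e>0$, there is $\delta>0$ such that, for all large $R$, the points $z\in B(p,R)$ with
\be\label{bad}
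|B(z,\delta R)|<(1-\e)\omega_n(\delta R)^n
\ee
fill a volume at most $\e R^n$. This follows by compactness from volume convergence \cite{Co} and the fact that almost every point of a noncollapsed limit space has density one \cite{CC}. By \eqref{polar} there is then $T\in[R/8\l,R/4\l]$ such that $z=\gamma_v(2\l T)$ satisfies \eqref{bad} only for a set of $v$ of measure at most $C\e$.

For the other $v$, volume comparison gives $|B(z,s)|\ge(1-\e)\omega_ns^n$ for all $s\le\delta R$. Note that $\delta R/\sqrt T\to\infty$ and that $e^{-g}(1+g)$ is decreasing for $g\ge0$. So the right side of \eqref{jensen} is at least $1-C\e-o(1)$, and \eqref{avg} is at least $\theta-C\e-o(1)$. On the other hand $\int_Mk_T(r)\to\theta$. Therefore
\be\label{gap}
\liminf_{T\to\infty}\int_M\Big(1-\frac V{\phi(r)}\Big)k_T(r)=0.
\ee

Now let $h$ be any positive solution and $Q(R)=\int_{B(p,R)}(|\nabla h|^2+\l^2h^2)$. For almost every $R$,
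\[
Q(R)=\int_{\partial B(p,R)}h\,\partial_rh\le\frac{Q'(R)}{2\l}\le\l\int_{\partial B(p,R)}h^2,
\]
where the last inequality uses $|\nabla h|\le\l h$. Hence $Q(R)\ge ce^{2\l R}$ for $R\ge1$, and
\be\label{agmon}
\int_{\partial B(p,R)}\Big(\frac h{\phi(r)}\Big)^2\ge cR^{n-1}\qquad\text{for almost every }R\ge1.
\ee
The function $h=U-\int E_v\,d\sigma$ is a solution, being finite and invariant under $e^{-\l^2t}P_t$. By \eqref{chain}, $0\le h/\phi(r)\le1-V/\phi(r)\le1$. If $h$ were positive, \eqref{agmon} would contradict \eqref{gap}. So $h=0$.

By \eqref{chain} it follows that, for almost every $v$, we have $\hat E_v=E_v$ on a countable dense set. Since $\hat E_v\ge E_v$ is lower semicontinuous and $E_v$ is continuous, equality holds everywhere. Dini's theorem gives part (a).
\medskip

{\it Step 3. Proof of (b).} On a Borel set of full measure, $\beta\mapsto E_\l(\cdot,\beta)/E_\l(p,\beta)$ is a Borel injection into the minimal solutions. By Step 2 and (M1), it carries $E_\l(p,\beta)\,d\sigma(\beta)$ to $\mu_U$. Let $f$ be the density of $\mu_h$ with respect to $\mu_U$, viewed as a function of $\beta$. Let $h_s$ be the solution represented by the singular part of $\mu_h$. This gives the stated decomposition. Also $h\le C\phi(r)$ is equivalent to $h\le CU$, hence to $\mu_h\le C\mu_U$. It remains to identify $f$ with the limit along rays.

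Apply (M3) to $h$ and to $\phi(r)$. For almost every $v$ we find that $\chi=h/\phi(r)-f(\beta_v)$ tends to zero along the $E_v$-process. Fix such a $v$ and a small $\e>0$, and write $z=\gamma_v(t)$ and $f=f(\beta_v)$.

Use Lemma \ref{lesam} at the point $\gamma_v((1+\e)t)$ with $\psi=d(z,\cdot)+t-\beta_v$. It gives $y$ with $\chi(y)\to0$, with $d=d(z,y)=\e t+O(\sqrt t)$, and with $r(y)\ge\beta_v(y)=t+d-o(1)$. By \eqref{har},
\[
h(z)\ge e^{-\l d}h(y)\ge\big(f-o(1)\big)(1+\e)^{-(n-1)/2}\phi(t).
\]
Next use the lemma at $\gamma_v((1-\e)t)$ with $\psi=r+d(z,\cdot)-t$. Now $r(y)=t-d+o(1)$, and
\[
h(z)\le e^{\l d}h(y)\le\big(f+o(1)\big)(1-\e)^{-(n-1)/2}\phi(t).
\]
Letting $t\to\infty$ and then $\e\to0$ proves $h(\gamma_v(t))/\phi(t)\to f$. The same argument applied to $h_s$ gives the limit zero.
\medskip

{\it Step 4. Proof of (c).} We use the Gaussian integral
\[
|t|^{-n/2}e^{r^2/4|t|}=c_n\int_0^\infty e^{\l^2t}\phi_\l(r)\,\l^{n-1}d\l.
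\]
With \eqref{chain}, it shows that the formula in (c) implies the bound.

Conversely, suppose $u$ satisfies the bound. By \eqref{lap}, $u(\cdot,t)=P_Tu(\cdot,t-T)$. Let $T\to\infty$ and write $U_\l$ for $U$. Dominated convergence gives
\[
u\le C\int_0^\infty e^{\l^2t}U_\l\,\l^{n-1}d\l.
\]
The difference of the two sides is a nonnegative ancient solution, so \eqref{lap} applies to it as well. By uniqueness, $h_\l\,dm=\tilde h_\l\,\l^{n-1}d\l$ with solutions $0\le\tilde h_\l\le CU_\l$. Apply (b) to each $\tilde h_\l$. The resulting function $f(\l,\beta)$ is bounded by $C$. It is jointly measurable and unique, since it is given by the limits along rays. \qed

\section{The minimal Martin boundary}

In this section we prove Theorems \ref{thB} and \ref{thC}. First we need some notation, a lemma and a proposition, which are common to both.

Let $\Omega\ni p$ be compact and $\rho=d(\cdot,\Omega)$. In Theorem \ref{thB} we take $\Omega=\{p\}$. Put $R_k=2^k$ for $k\ge k_0$, where $k_0$ is large. For each $x$ choose, in a Borel manner, a shortest geodesic from $\Omega$ to $x$, and let $x^-$ be its midpoint. If $\rho(x)=R$ and $2R\le\rho(y)\le4R$, define the excess
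\[
e(x,y)=d(x^-,y)+R/2-\rho(y)\ge0.
\]
We consider two kinds of functions $h$ with $h(p)=1$:

(I) $h$ is a positive solution on $M$;

(II) $h=G_\l(\cdot,y)/G_\l(p,y)$, where $R_{N+1}\le\rho(y)<R_{N+2}$ and $N>k_0$.

\noindent Let $x_k$ be the point where the $h$-process from $p$ first reaches $\{\rho=R_k\}$. In case (II) we do this only for $k\le N$, and set $x_{N+1}=y$. Write $e_k=e(x_k,x_{k+1})$ and $F=\l\rho-\log h$. Also let
\[
Y_k=\big[\l e_k+F(x_{k+1})-F(x_k)\big]^+,
\]
with $k<N$ in case (II).

\begin{lemma}\label{lechain}
There is $C$, independent of $h$, with the following property. For $A\ge1$, with probability at least $1-e^{-A}$,
\[
\sum_{j=k_0}^ke_j\le C(k+A)\qquad\text{and}\qquad\sum_{j=k_0}^kY_j\le C(k+A)
\]
for all $k$ for which the respective terms are defined.
\end{lemma}

\begin{proof}
Given the past and $x_k=x$, the point $x_{k+1}$ has the law $h(z)\,\omega_x(dz)/h(x)$. Here $\omega_x$ is the harmonic measure of $\{\rho<R_{k+1}\}$ for $\Delta-\l^2$. The function $\psi=\phi(d(x^-,\cdot))$ is a supersolution, so $\int\psi\,d\omega_x\le\psi(x)$. If $\rho(z)=R_{k+1}$, then $d(x^-,z)$ is comparable to $d(x^-,x)=R_k/2$. Hence
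\[
\psi(z)/\psi(x)\ge c\exp\big(\l e(x,z)+\l\rho(z)-\l\rho(x)\big).
\]
It follows that the conditional expectation of $e^{Y_k}$ is at most a constant $C_1$. So $C_1^{-(k-k_0)}\exp\sum_{j<k}Y_j$ is a positive supermartingale. The maximal inequality gives the bound for $\sum Y_j$.

By \eqref{grad}, $F(x_{k_0})\le C$. Thus on the same event
\be\label{tele}
\l\sum_{j<k}e_j+F(x_k)\le C(k+A).
\ee
Integrating \eqref{grad} along shortest geodesics from $\Omega$ shows that $F\ge-C$ on $M$ in case (I), and on $\{\rho\le R_N\}$ in case (II). This settles every term except $e_N$ in case (II).

For that term let $m=\max_{\partial B(y,1)}h$. By the heat kernel bounds of \cite{LY}, $G_\l(\cdot,y)$ is comparable to $|B(y,1)|^{-1}$ on $\partial B(y,1)$. Integrating \eqref{grad} along a geodesic from $p$ to $y$ therefore gives $\log m\le\l\rho(y)+CN$. Since $G_\l$ is minimal, the maximum principle outside $B(y,1)$ gives
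\[
h(x_N)\le m\,\frac{\phi(R_N/2)}{\phi(d(x_N^-,y)-1)}\le Cm\exp\big(-\l e_N-\l\rho(y)+\l R_N\big).
\]
So $F(x_N)\ge\l e_N-CN$. Together with \eqref{tele} for $k=N$, this bounds $e_N$.
\end{proof}

Now let $\Xi$ be a compact metric space and $\Pi:\{\rho\ge R_{k_0}\}\to\Xi$ a Borel map. Assume that every point of $\Xi$ is a limit of $\Pi(y_i)$ for some divergent sequence $y_i$. Assume also the following condition.

(P) There are $\kappa>0$, $C$ and $\eta_k\to0$ with this property. Suppose $\rho(x_j)=R_j$ for $k\le j\le N$, that $R_{N+1}\le\rho(x_{N+1})<R_{N+2}$, and that $e_j=e(x_j,x_{j+1})\le R_j/8$ for $k\le j\le N$. Then
\[
d_\Xi(\Pi(x_k),\Pi(x_{N+1}))\le\eta_k+C\sum_{j=k}^NR_j^{-\kappa}\sqrt{e_j}.
\]

A {\it chain} is an infinite sequence $x_k$ with $\rho(x_k)=R_k$ and $e_k=O(k)$. By (P), $\Pi(x_k)$ converges along every chain. We call the limit the {\it direction} of the chain. Put
\[
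b_k=\sum_{j\ge k}2^{-\kappa(j-k)}\sqrt{e_j}.
\]
We say that (Q) holds at $\xi\in\Xi$ if any two chains $x_k$, $x_k'$ with direction $\xi$ satisfy
\[
d(x_k,x'_{k+1})\le R_k+C(b_k+b'_{k+1})^2
\]
for some $C$ and all large $k$.

\begin{proposition}\label{prop}
Assume (P). There is a continuous map $\bar\Pi$ from the Martin boundary onto $\Xi$ such that $\Pi(y_i)\to\bar\Pi(K)$ whenever $y_i\to K$. Each fiber of $\bar\Pi$ contains a minimal solution. If (Q) holds at $\xi$, then the fiber over $\xi$ is a single point.
\end{proposition}

\begin{proof}
Suppose $y_i\to K$ in the Martin compactification and $\Pi(y_i)\to\xi$. By Lemma \ref{lechain}, the hitting points of the $K$-process almost surely form a chain. We claim that its direction is $\xi$.

Let $h_i=G_\l(\cdot,y_i)/G_\l(p,y_i)$. By Lemma \ref{lechain} and (P), there are positive numbers $\delta_k(A)$, tending to zero as $k\to\infty$, with this property. For $k\ge k(A)$ and large $i$, the $h_i$-process satisfies $d_\Xi(\Pi(x_k),\Pi(y_i))\le\delta_k(A)$ with probability at least $1-e^{-A}$. The law of $x_k$ has density $h_i$ with respect to a fixed harmonic measure, and $h_i\to K$ locally uniformly. So for the $K$-process we have $d_\Xi(\Pi(x_k),\xi)\le2\delta_k(A)$ with probability at least $1-e^{-A}$. Letting $k\to\infty$ and then $A\to\infty$ proves the claim.

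Thus $\xi$ is determined by $K$, and we set $\bar\Pi(K)=\xi$. By compactness of $\Xi$ and of the Martin compactification, $\bar\Pi$ is defined on the whole boundary, is onto, and has the stated convergence property. Continuity follows by a diagonal argument. By the claim and (M2), the measure $\mu_K$ is carried by the minimal solutions in the fiber of $K$. So each fiber contains a minimal solution, and a fiber that contains only one is a single point.

Finally assume (Q) at $\xi$. Suppose $h$ and $h'$ are distinct minimal solutions in the fiber over $\xi$. By Lemma \ref{lechain} and (M2), we can choose sample chains $x_k$ for $h$ and $x_k'$ for $h'$, both with direction $\xi$, such that
\be\label{sep}
(h'/h)(x_k)\to0,\qquad(h'/h)(x_k')\to\infty,
\ee
and $\sum_{j\le k}(Y_j+e_j+e_j')=O(k)$. Then also $\sum_{j\le k}(b_j+b_j')=O(k)$. So there are a constant $B$ and infinitely many $k$ with
\[
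Y_k+Y_{k+1}+b_k+b'_{k+1}+b_{k+2}\le B.
\]
For these $k$ we have $h(x_{k+2})\ge e^{3\l R_k-B}h(x_k)$. By (Q),
\[
L:=d(x_k,x'_{k+1})+d(x'_{k+1},x_{k+2})\le3R_k+C.
\]
Applying \eqref{har} once to $h'$ and once to $h$, we obtain
\[
\frac{h'(x'_{k+1})}{h(x'_{k+1})}\le e^{\l L}\,\frac{h'(x_k)}{h(x_{k+2})}\le C\,\frac{h'(x_k)}{h(x_k)}.
\]
This contradicts \eqref{sep}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thC}.} Write the metric on $M\setminus\Omega$ as $d\rho^2+g_\rho$. The principal curvatures of the level sets are at least $\alpha/\rho$, and their sum is at most $(n-1)/\rho$. So for large $s\le t$,
\be\label{gst}
(t/s)^{2\alpha}g_s\le g_t\le(t/s)^{2(n-1)}g_s.
\ee
Let $d_t$ be the distance of $(\Sigma,g_t)$, and take $\Xi=(\Sigma,d_{R_{k_0}})$.

Suppose $\rho(x)=R$, $2R\le\rho(y)\le4R$ and $e=e(x,y)\le R/8$. A shortest geodesic from $x^-$ to $y$ has length at most $4R$ and stays in $\{\rho\ge R/4\}$. Along it, $\int(1-\dot\rho)=e$. Its projection to $\Sigma$ therefore has $g_{R/4}$-length at most
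\[
\int\sqrt{1-\dot\rho^2}\le\sqrt{4R\cdot2e}.
\]
With \eqref{gst} and $\kappa=\alpha-1/2$, this gives for $j\ge k$
\[
d_{R_k}(\Pi(x_j),\Pi(x_{j+1}))\le C(R_k/R_j)^\alpha\sqrt{R_je_j}=C\sqrt{R_k}\,2^{-\kappa(j-k)}\sqrt{e_j}.
\]
Taking $k=k_0$ proves (P). Summing over $j\ge k$ shows that a chain with direction $\xi$ satisfies $d_{R_k}(\Pi(x_k),\xi)\le C\sqrt{R_k}\,b_k$ for large $k$.

If $\rho(x)=R$ and $\rho(x')=2R$, join the two points by a curve along which $\rho$ is linear and whose projection is a $g_{2R}$-geodesic. This gives
\[
d(x,x')^2\le R^2+d_{2R}(\Pi(x),\Pi(x'))^2.
\]
So (Q) holds at every $\xi$. By Proposition \ref{prop}, $\bar\Pi$ is a homeomorphism, all boundary points are minimal, and the limit defining $K_\l$ exists.

The representation of ancient solutions and its uniqueness now follow from \eqref{lap} and (M1), since $h_0$ is constant. The measures $\mu_{h_\l}$ depend measurably on $\l$, because the Borel injection $(\l,\nu)\mapsto(\l,\int K_\l\,d\nu)$ has a Borel inverse. \qed
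\medskip

\noindent{\it Proof of Corollary \ref{cor}.} Call a unit vector at $x$ $\delta$-radial if it makes an angle at most $\delta$ with every shortest geodesic arriving at $x$ from $p$. On a cone, $r$ times the sine of the angle with $\partial_r$ is constant along a geodesic, and the curvature tensor annihilates $\partial_r$. By compactness we obtain the following for small $\delta$ and large $r$. A geodesic $c$ that starts $\delta$-radially stays $2\delta$-radial until $r$ has doubled, and at that moment it is again $\delta$-radial. So it is $2\delta$-radial forever, and along it $|Rm(\cdot,\dot c)\dot c|\le(C\delta+o(1))r^{-2}$.

At a large scale $R$, let $\Sigma$ be the image in $M$ of the unit cross section of a nearby cone. It bounds a compact domain $\Omega\ni p$, its normals are $\delta$-radial, and its principal curvatures are $(1+o(1))/R$. At time $s$ on a normal geodesic we have $r\ge(R+s)/2$. Hence, for suitable $\delta$ and $R$, the curvature term in the Riccati equation is at most $\frac3{16}(R+s)^{-2}$. Riccati comparison shows that there are no focal points and that the principal curvatures stay above $\frac34(R+s)^{-1}$.

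The normal geodesics do not return to $\Omega$. So the normal exponential map is a proper local diffeomorphism onto the closure of $M\setminus\Omega$, and it is one to one over $\Sigma$. It is therefore a diffeomorphism, and Theorem \ref{thC} applies with $\alpha=2/3$.

In the Ricci flat case the tangent cone is unique by \cite{CM}, and the convergence is smooth away from the vertex by \cite{An} and \cite{Co}. \qed
\medskip

\noindent{\it Proof of Theorem \ref{thB}.} Let $\hat x\in T_pM$ be the initial unit vector of the chosen geodesic from $p$ to $x$. Let $v(x)\in\cR$ be a nearest point to $\hat x$, and put $\Pi(x)=[v(x)]\in\Xi=M(\infty)$. Limits of long shortest geodesics are rays, so $|\hat x-v(x)|\to0$ as $r(x)\to\infty$.

For $v\in\cR$ set $a_v(x)=d(x,\gamma_v(r(x)))/r(x)$. The hinge comparison gives $a_v(x)\le|\hat x-v|$. By Dini's theorem, the limit defining $d_\infty$ is uniform. Consequently
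\be\label{unif}
a_v(x)-d_\infty([v],\Pi(x))\to0\quad\text{as }r(x)\to\infty,\text{ uniformly in }v.
\ee
In particular $y_i\to\xi$ in $M\cup M(\infty)$ if and only if $y_i$ diverges and $\Pi(y_i)\to\xi$.
\medskip

{\it Step 1. Proof of (a).} Let $r(x)=R$ and $r(y)=R'\in[2R,4R]$, and put $e=e(x,y)$, so that $e\le R$. We show that
\be\label{topo}
a_v(y)\le a_v(x)+C\sqrt{e/R}\qquad\text{for all }v\in\cR.
\ee
Let $c(s)=\exp_p(s\hat x)$ for all $s\ge0$. We use the fact that $d(q,c(s))^2-s^2$ is concave for any point $q$ and any unit speed geodesic $c$, minimizing or not. Consider
\[
\Lambda(s,t)=\frac{s^2+t^2-d(c(s),\gamma_v(t))^2}{2st}.
\]
By concavity, $\Lambda$ is nondecreasing in $s$, and $\Lambda(R,t)$ is nondecreasing in $t$. So $\Lambda(R',R')\ge\Lambda(R,R)$, which means $d(c(R'),\gamma_v(R'))\le R'a_v(x)$.

Next, the concave function $d(y,c(s))^2-s^2$ equals $R'^2$ at $s=0$. Its mean slope on $[0,R/2]$ is
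\[
-2R'+2e(2R'-R+e)/R\le-2R'+16e.
\]
Evaluating at $s=R'$ gives $d(y,c(R'))^2\le16R'e$. This proves \eqref{topo}.

Iterating \eqref{topo} with $v=v(x_k)$ and using \eqref{unif} gives (P) with $\kappa=1/2$. Part (a) now follows from Proposition \ref{prop}. The same iteration shows that a chain with direction $\xi$ satisfies
\be\label{dirv}
d_\infty([v'],\xi)\le|\hat x_k-v'|+Cb_k/\sqrt{R_k}\qquad\text{for all }v'\in\cR.
\ee
\medskip

{\it Step 2. Generic directions.} Let $\theta>0$. The map $\Phi:\cR\to M(\infty)$, $v\mapsto[v]$, is $1$-Lipschitz and onto. By Kirchheim's theorem \cite{Ki}, $\Phi$ has a metric differential almost everywhere, and the area formula holds for its Jacobian $J_\Phi$. Since $d_\infty(v,v')\le d(\gamma_v(t),\gamma_{v'}(t))/t$, we have $J_\Phi(v)\le t^{1-n}J(v,t)$ almost everywhere, for each $t$. Hence
\[
\mathcal H^{n-1}(M(\infty))\le\int\#\Phi^{-1}(\xi)\,d\mathcal H^{n-1}(\xi)=\int_\cR J_\Phi\,dv\le|S^{n-1}|\theta.
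\]
The two ends are equal, by volume convergence to the asymptotic cone, which is the cone over $M(\infty)$. So $\Phi$ carries $|S^{n-1}|\sigma$ to $\mathcal H^{n-1}$, and almost every $\xi$ has exactly one preimage $v$.

By the area formula, null sets and the set $\{J_\Phi=0\}$ have null images. So for almost every $\xi$, the point $v$ is also a density point of $\cR$ at which the metric differential is a norm. In particular
\be\label{bil}
d_\infty(v,v')\ge c|v-v'|\qquad\text{for }v'\in\cR\text{ near }v,
\ee
with $c=c(v)>0$. These conditions do not involve $\l$.
\medskip

{\it Step 3. Proof of (b).} Take $\xi$ and $v$ as in Step 2, and a chain with direction $\xi$. Every limit point of $\hat x_k$ lies in $\cR$, and by \eqref{dirv} it represents $\xi$. So $\hat x_k\to v$. Since $v$ is a density point, $v'=v(x_k)$ satisfies $|\hat x_k-v'|=o(|\hat x_k-v|)$. Then \eqref{dirv} and \eqref{bil} give
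\[
|\hat x_k-v|\le Cb_k/\sqrt{R_k}\qquad\text{for large }k.
\]
For two such chains, the hinge comparison gives $d(x_k,x'_{k+1})^2\le R_k^2+2R_k^2|\hat x_k-\hat x'_{k+1}|^2$. This proves (Q) at $\xi$, and so the fiber over $\xi$ is one point.

To identify this point, let $\gamma$ be any admissible ray and let $K=E/E(p)$ be its normalized minimal solution. By (M2), $\Pi(X_T)\to\bar\Pi(K)$ along the $E$-process. Lemma \ref{lesam}, with $\psi_t=0$, gives points $y_t$ within $\sqrt t$ of $\gamma(t)$ that tend to $\bar\Pi(K)$. Hence
\be\label{dirE}
\bar\Pi(K)=\lim_{t\to\infty}\gamma(t)\qquad\text{in }M\cup M(\infty).
\ee
By Theorem \ref{thA} and Step 2, for almost every $\xi=[v]$ the ray $\gamma_v$ is admissible for all $\l$. This completes the proof. \qed

\section{Uniqueness and dependence on $\l$}

\noindent{\it Proof of Theorem \ref{thD} (a).} Positive solutions exist, as limits of normalized Green's functions. Let $h_1,h_2$ be two of them, and set $h=h_1+h_2$ and $q=h_1/h$. The function $q$ takes values in $(0,1)$ and obeys the maximum principle. Let $o(R)$ be its oscillation on $B(p,R)$.

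Choose $y$ to maximize $h$ on $\{r=2R\}$. Since $\phi(r)$ is a supersolution, every $x$ with $r(x)=R$ satisfies
\[
h(y)/h(x)\ge\phi(2R)/\phi(R)\ge ce^{\l R}.
\]
Let $m$ be the infimum of $q$ on $B(p,4R)$. Exchanging $h_1$ and $h_2$ if necessary, we may assume $q(y)-m\ge o(4R)/2$. The function $(q-m)h$ is a nonnegative solution on $B(p,4R)$. A shortest geodesic from $x$ to $y$ lies in $\{r\le3R\}$ and has length at most $R+a(R)\le3R$. So \eqref{grad} gives
\[
q(x)-m\ge c\,e^{-\l(R+a(R))}\frac{h(y)}{h(x)}\,(q(y)-m)\ge c'e^{-\l a(R)}o(4R).
\]
By the maximum principle,
\[
o(R)\le\big(1-c'e^{-\l a(R)}\big)\,o(4R),
\]
with $c'>0$ independent of $R$. The series in the hypothesis diverges over the even or over the odd $k$. Iterating over these $k$ and using $o\le1$ shows that $q$ is constant. \qed
\medskip

\noindent{\it Proof of Theorem \ref{thD} (b).} Here $(x,y,z)$ are the coordinates of $\R^3$. Put $\ell(x)=\log\log x$ and $w(x)=\sqrt{x\,\ell(x)}$. For large $x$ the function $w$ is concave, and $w'=(\frac12+o(1))w/x$.

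Let $D\subset\R^2$ be a closed convex domain with smooth boundary, symmetric in $y$, with the origin in its interior. We require that, outside a compact set, $D$ coincides with $\{|y|\le w(x)\}$. Let $S$ be the boundary of the convex set
\[
\{(x,y,z):\ |z|\le1,\ \mathrm{dist}((x,y),D)\le\eta(z)\}.
\]
Here $\eta:[-1,1]\to[0,1]$ is even and concave, vanishes only at $\pm1$, and has a graph that joins the lines $z=\pm1$ smoothly. Then $S$ is a smooth complete convex surface. It consists of two flat faces $D\times\{\pm1\}$ and a rim of bounded width. Let $p=(0,0,1)$.
\medskip

{\it Step 1. Small $\l$.} A point of $S$ with large $x$ has $x\le r\le x+C\ell(x)$. To reach the lower face from $p$, one first crosses the rim near the origin, at bounded cost. So points with $r=R$ and $r=2R$ have $x=R+O(\ell(R))$ and $x=2R+O(\ell(R))$. Join them by two segments in the faces through the point $(3R/2,w(3R/2))$ of $\partial D$, crossing the rim as needed. Since $w(R)^2/R=\ell(R)$, this gives $a(R)\le C_0\log\log R$. By part (a), the positive solution is unique when $\l\le1/C_0$.
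\medskip

{\it Step 2. A supersolution for $\l\ge40$.} We adapt the method of mixtures of Robbins and Siegmund \cite{RS}. With $\e_k=(2/3)^k$, define
\[
\Psi_0=e^{\l x}+\sum_{k\ge1}k^{-2}\cosh(\e_ky)\,e^{x\sqrt{\l^2-\e_k^2}},\qquad\Psi=\Psi_0+A\,\phi_\l\big(\sqrt{x^2+y^2}\big).
\]
The function $\Psi$ is a positive mixture of exponentials. So it is convex on $\R^3$, and $\Delta_{\R^3}\Psi=\l^2\Psi$. If $\nu$ is the outward normal of $S$ and $H_S\ge0$ its mean curvature, then
\[
\Delta_S\Psi=\l^2\Psi-\nabla^2\Psi(\nu,\nu)-H_S\,\partial_\nu\Psi.
\]
Thus $\Psi$ is a supersolution on $S$ provided that $\partial_\nu\Psi\ge0$.

On the faces $\partial_\nu\Psi=0$. On the rim, the horizontal part of $\nu$ is a nonnegative multiple of the normal of $\partial D$ at the nearest point. The last term of $\Psi$ has positive derivative in that direction, because the origin is interior to $D$. So a large $A$ takes care of any compact part of the rim. By symmetry, it remains to show that
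\be\label{normal}
(\partial_y-w'(x^*)\partial_x)\Psi_0\ge0
\ee
when $x$ is large, $y=w(x)+O(1)$ and $|x^*-x|\le1$.

Let $\e^*=\l w(x)/x$, so that $\l w'(x^*)=(\frac12+o(1))\e^*$. Consider a term $T=\cosh(\e y)e^{x\sqrt{\l^2-\e^2}}$ with $\e=\tau\e^*$; this includes $\e=0$. Then
\[
(\partial_y-w'\partial_x)T=\big(\e\tanh(\e y)-w'\sqrt{\l^2-\e^2}\big)T.
\]
For $\tau\le1.2$, the term $T$ is comparable to $\exp(\l x+(\tau-\tau^2/2)\l\ell)$. For large $x$ we conclude the following.
\begin{itemize}
\item The terms with $\tau\ge0.6$ contribute nonnegatively to \eqref{normal}.
\item The terms with $\tau<0.6$ contribute in total at least $-C\e^*e^{\l x+0.42\l\ell}$.
\item Some $k=O(\log x)$ has $\tau\in[0.8,1.2]$. For it $k^{-2}\ge ce^{-2\ell}$, so it contributes at least $c\,\e^*e^{\l x+(0.48\l-2)\ell}$.
\end{itemize}
Since $0.06\l>2$, inequality \eqref{normal} follows.
\medskip

{\it Step 3. Two minimal solutions.} The half lines $\gamma_\pm(t)=(t,0,\pm1)$ are rays of $S$. Distance in $S$ is at least Euclidean distance, so their Busemann functions satisfy $\beta_\pm\le x$. Hence $e^{\l\beta_\pm}\le\Psi$. By Lemma \ref{lemin}, the functions $E_\pm=E_\l(\cdot,\beta_\pm)$ are finite. The balls $B(\gamma_\pm(t),\sqrt t)$ are flat discs for large $t$, so both rays are admissible.

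Any path from $\gamma_-(0)$ to $\gamma_+(t)$ meets the curve $S\cap\{z=0\}$. Therefore
\[
\beta_+(\gamma_-(0))\le\sup_{S\cap\{z=0\}}\big(x-\sqrt{x^2+y^2+1}\big)<0,
\]
where the strict inequality holds because $y^2/x$ stays away from zero as $x\to\infty$ on that curve. So $\beta_+-\beta_-$ is negative at $\gamma_-(0)$ and, by symmetry, positive at $\gamma_+(0)$. By Lemma \ref{leinj}, $E_+$ and $E_-$ are not proportional. \qed

\begin{remark}\label{rem}
The null sets in Theorems \ref{thA} and \ref{thB} can be nonempty. Replace $D$ by a smooth convex domain, with the origin in its interior, whose boundary outside a compact set consists of the curve $y=-w(x)$ and the half line $x=-1$, $y>0$. The resulting surface has $\theta>0$. As in Step 3, $\beta_+-\beta_-$ is not constant.

Let $\l\ge40$, and replace $\Psi_0$ by $\Psi_0(x,y)+\Psi_0(-2-x,y)$. This function is convex and even about $x=-1$, so its normal derivative is nonnegative along the straight part of the rim. Along the curved part, the added term has nonnegative normal derivative for large $x$. So Steps 2 and 3 again give two nonproportional minimal solutions $E_\pm$. Since $d(\gamma_+(t),\gamma_-(t))=o(t)$, formula \eqref{dirE} shows that they lie over the same point of $M(\infty)$.

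If we take $w(x)=\sqrt x$ instead, then $E_\pm=\infty$ for every $\l>0$. Indeed, $\beta_+=x$ on the upper face. Crossing the rim at $(2t,-\sqrt{2t})$ therefore gives $\beta_+(\gamma_-(t))\ge t-C$. If $E_+$ were finite, so would be $E_-$, by symmetry. Then \eqref{atom}, applied to the ray $\gamma_-$, would give $E_+\ge cE_-$ with $c>0$. By minimality the two solutions would be proportional, contradicting Lemma \ref{leinj}.
\end{remark}

\end{document}
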